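\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\A}{\mathbf A}
\newcommand{\U}{\mathbin{\mathbf U}}
\newcommand{\F}{\mathbf F}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\WCTL}{\mathrm{WCTL}}
\newcommand{\Mid}{\mathit{Mid}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\Loop}{\mathit{Loop}}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}
\title{Model Checking Priced Timed Automata with One or Two Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
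Bouyer, Larsen and Markey proved that model checking WCTL, the extension of CTL with one cost constraint per modality, is PSPACE-complete on priced timed automata with one clock. They asked what happens when a modality carries several constraints, and when the automaton has two clocks. We answer both questions. With one clock and Boolean combinations of cost constraints, the problem is PSPACE-complete for every fixed number of constraints per modality, and EXPSPACE-complete when this number is not bounded. With two clocks it is undecidable, already for a fixed WCTL formula and a single stopwatch cost.
\end{abstract}

\maketitle

Priced timed automata~\cite{ATP01,BFH01} describe real-time systems that consume resources. They add to timed automata variables that record this consumption and have no influence on the behaviour. Their main application is scheduling, where one compares the feasible schedules by their cost, and the cheapest way of reaching a given location can be computed.

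A schedule usually has several budgets to respect, such as a deadline and an energy allowance. Reachability under upper bounds on several costs is decidable~\cite{LR08}. When upper and lower bounds are mixed it becomes undecidable, although a gap version can be decided~\cite{FSSW22,SSW24}. These results concern automata with arbitrarily many clocks.

Nested requirements are expressed in the logic WCTL~\cite{BBR04}, in which each modality of CTL may compare one cost with a constant. Model checking WCTL is undecidable with three clocks and one stopwatch cost~\cite{BBM06}. Bouyer, Larsen and Markey~\cite{BLM08} showed that it is PSPACE-complete with one clock. Their paper ends with two questions: the case of two clocks, and that of \emph{multi-constrained} modalities such as $\E\,\varphi\U_{\cost_1\le5\wedge\cost_2>3}\psi$. We know of no earlier answer to either. The closest progress concerns weighted timed games, whose value problem is decidable with one clock~\cite{BLMR06,MPR22} and was recently shown undecidable with two by Guilmant, Ouaknine and Vialard~\cite{GOV26}.

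In this paper we settle both questions. The complexity of model checking is as follows; the entries without a reference are proved below.
\begin{center}
\begin{tabular}{l|ccc}
constraints per modality & one & fixed $k\ge2$ & unbounded\\ \hline
one clock & PSPACE-c.~\cite{BLM08} & PSPACE-c. & EXPSPACE-c.\\
two clocks & undecidable & undecidable & undecidable
\end{tabular}
\end{center}
The upper bounds follow the plan of~\cite{BLM08}: find a granularity at which truth is uniform, bound the size of witnesses, and evaluate subformulas on demand. The first two steps need new proofs, because the argument of~\cite{BLM08} rests on sets of costs being unions of intervals. The jump to EXPSPACE has an arithmetic cause. With many constraints a short formula can define a grid with doubly exponentially many points, and one cost can force a run to stop at all of them.

Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:one} defines the logic and treats one clock, giving first the upper bounds and then the lower bound. Section~\ref{sec:two} treats two clocks.

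\section{Preliminaries}\label{sec:prelim}

\subsection{Priced Timed Automata}
We use the model and the semantics of~\cite{BLM08}. A \emph{guard} is a conjunction of comparisons $x\sim c$, where $x$ is a clock, $c\in\N$ and ${\sim}\in\{<,\le,=,\ge,>\}$.

\begin{definition}
A \emph{priced timed automaton} (PTA) has a finite set $Q$ of locations, one of them initial, a finite set of clocks, and a finite set $T$ of transitions. A transition has a source, a target, a guard and a set of clocks to reset. Each location has a guard, called its invariant, and a set of atomic propositions. There are finitely many \emph{costs}, which are maps $\cost\colon Q\cup T\to\N$. We call $\cost(q)$ the \emph{rate} of the location $q$, and $\cost(e)$ the \emph{discrete cost} of the transition $e$. A cost is a \emph{stopwatch} if all its rates are $0$ or $1$.
\end{definition}

A \emph{state} is a location together with nonnegative real clock values that satisfy its invariant. A \emph{move} waits $t\ge0$ time units in the current location $q$, within the invariant, and then fires a transition $e$ whose guard holds. It costs $t\cdot\cost(q)+\cost(e)$. A \emph{run} $\rho$ is a finite or infinite sequence of consecutive moves. We write $\rho[j]$ for its state at \emph{position} $j$, that is, after $j$ moves, and $\rho_{\le j}$ for the prefix made of these moves. Costs add up along runs.

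As in~\cite{BLM08}, automata are assumed non-blocking (every state has a move), and time need not diverge along infinite runs. Numbers are written in binary. The automata that we construct have no invariants, and are made non-blocking by an implicit unguarded transition from every location to an unlabelled sink with a loop.

\subsection{Example}\label{sec:example}
Consider the one-clock automaton
\[
q_0\xrightarrow{x=1,\ x:=0}q_1\xrightarrow{x\le1}q_2\xrightarrow{x=1}\mathsf{goal},
\]
with a stopwatch $\cost_1$ that runs in $q_0$ and $q_1$, and a stopwatch $\cost_2$ that runs in $q_0$ and $q_2$. A run from $(q_0,a)$, $a\le 1$, that spends $t$ time units in $q_1$ reaches $\mathsf{goal}$ with costs $1-a+t$ and $2-a-t$. Either cost can be made equal to $1$, whatever $a$ is. Both can be made equal to $1$ only if $a=1/2$. By contrast, when all costs are stopwatches, no WCTL formula separates two clock values in $(0,1)$~\cite{BLM08}.

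\section{Model Checking with One Clock}\label{sec:one}

\subsection{The Logics $\WCTL_k$}
Constraints $\gamma$ and formulas $\varphi$ are given by
\begin{align*}
\gamma&::=\mathsf{true}\mid\cost\sim c\mid\neg\gamma\mid\gamma\wedge\gamma,\\
\varphi&::=a\mid\neg\varphi\mid\varphi\vee\varphi\mid\E\,\varphi\U_\gamma\varphi\mid\A\,\varphi\U_\gamma\varphi,
\end{align*}
where $a$ is an atomic proposition and $c\in\N$. The comparisons $\cost\sim c$ are the \emph{atoms} of $\gamma$. We write $\WCTL_\infty$ for the whole logic, and $\WCTL_k$ for the formulas with at most $k$ atoms in each constraint. Thus WCTL is contained in $\WCTL_1$.

\begin{definition}
An infinite run $\rho$ satisfies $\varphi\U_\gamma\psi$ if there is $j>0$ such that $\rho[j]\models\psi$, the costs of $\rho_{\le j}$ satisfy $\gamma$, and $\rho[j']\models\varphi$ for all $0<j'<j$. A state satisfies $\E\,\varphi\U_\gamma\psi$ (resp.\ $\A\,\varphi\U_\gamma\psi$) if some (resp.\ every) infinite run from it satisfies $\varphi\U_\gamma\psi$. Propositions and Boolean connectives have their usual meaning.
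\end{definition}

We write $\sem\varphi$ for the set of states satisfying $\varphi$, and $\F_\gamma\psi$ for $\mathsf{true}\U_\gamma\psi$. The \emph{height} of a formula is the nesting depth of its modalities. Model checking asks whether the initial location, with all clocks at $0$, satisfies a given formula. Our main result is the following.

\begin{theorem}\label{thm:main}
On one-clock PTA,
\begin{enumerate}
\item model checking $\WCTL_k$ is PSPACE-complete for every fixed $k\ge1$;
\item model checking $\WCTL_\infty$ is EXPSPACE-complete.
\end{enumerate}
The lower bound in~(2) holds for stopwatch costs without discrete costs, and for formulas of bounded height whose modalities are existential and constrained by conjunctions of equalities.
\end{theorem}

Part~(1) covers all conjunctions of constraints on a fixed number of costs, since two atoms per cost are then enough. Its lower bound is inherited from WCTL~\cite{LMS04,BLM08}. Both upper bounds come from one algorithm, developed in Sections~\ref{sec:gran} and~\ref{sec:algo}. The lower bound in~(2) is proved in Section~\ref{sec:lower}.

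\subsection{Sufficient Granularity for $\WCTL_k$}\label{sec:gran}
Fix a one-clock PTA and a formula of $\WCTL_k$, of total size $n\ge k\ge1$. Let $M$ be the largest constant in the guards and invariants. For an integer $g\ge1$, the \emph{$g$-regions} are the points $i/g$ for $0\le i\le Mg$, the open intervals between consecutive such points, and $(M,\infty)$. A set of states is \emph{$g$-uniform} if it is a union of sets $\{q\}\times I$ with $I$ a $g$-region.

Put $d=4k+1$. Let $R$ consist of all rates of the automaton together with $0$, $1$ and $-1$. Let $D$ be the product of the absolute values of the nonzero determinants of all square matrices of order at most $d$ with entries in $R-R=\{r-r':r,r'\in R\}$. There are at most $d(n+3)^{2d^2}$ such matrices, so
\begin{equation}\label{eq:D}
\log D\le n^{O(k^2)}.
\end{equation}

\begin{proposition}\label{prop:gran}
If $\Phi$ is a subformula of height $h$, then $\sem\Phi$ is $D^h$-uniform.
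\end{proposition}

We first study a kind of weighted graph in which time passes in blocks of length $1$. We then translate reachability questions into such graphs, and finally reduce both modalities to reachability questions.

\subsubsection{Round graphs}
A \emph{round graph} of dimension $d$ is a finite directed multigraph whose vertices are divided into \emph{instants} and \emph{waiting vertices}. Two instants are distinguished as source and target. Each edge has a weight in $\Z^d$, and each waiting vertex $v$ has a rate $r(v)\in R^d$.

In a walk between two instants, a \emph{round} is a maximal block of consecutive waiting vertices. A \emph{schedule} is a walk from source to target with a delay $t\ge0$ at each occurrence of a waiting vertex, such that in every round
\begin{itemize}
\item the delays sum to $1$, and
\item the first and the last delay are positive.
\end{itemize}
Its \emph{value} is the sum of its edge weights and of the vectors $t\cdot r(v)$. With $\mathbf u=(0,\dots,0,1)$, define
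\[
X(G)=\{\xi\in\R:\ \xi\mathbf u\text{ is the value of a schedule of }G\}.
\]

\begin{lemma}\label{lem:extreme}
Fix a walk from source to target, a set $J$ of coordinates, an integer $\kappa\ge1$ and $z\in\frac1\kappa\Z^J$. Let $P$ be the polytope of nonnegative delay vectors that sum to $1$ in each round and whose value agrees with $z$ on $J$. Then the extreme points of $P$ have their coordinates in $\frac1{\kappa D}\Z$.
\end{lemma}

\begin{proof}
At an extreme point, the columns of the defining equations that belong to positive delays are linearly independent. Choose one positive delay in each round and eliminate it using the equation of that round. The other positive delays $t_j$, spent in vertices $v_j$, then satisfy
\[
\textstyle\sum_j t_j\,\bigl(r(v_j)-r(v'_j)\bigr)=z-z'\quad\text{on }J,
\]
where $v'_j$ is the vertex chosen in the round of $v_j$ and $z'$ is an integer vector. The columns of this system are still independent. Hence there are at most $d$ of them, and they contain a nonsingular square submatrix of that order. Its determinant divides $D$. Cramer's rule gives the claim for the $t_j$, and it follows for the eliminated delays.
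\end{proof}

\begin{lemma}\label{lem:intervals}
The set $X(G)$ is a union of intervals with endpoints in $\frac1D\Z$.
\end{lemma}

\begin{proof}
Fix a walk, and let $P$ be as above with $J=\{1,\dots,d-1\}$, $z=0$ and $\kappa=1$. The schedules in $P$ are the points at which certain coordinates are positive. They form a convex set, which is dense in $P$ unless it is empty. The last coordinate of the value therefore maps them onto an interval whose endpoints are images of extreme points of $P$. These images lie in $\frac1D\Z$. The set $X(G)$ is the union of these intervals over all walks.
\end{proof}

\subsubsection{From reachability to round graphs}
Fix a constraint $\gamma$ with atoms $\cost_i\sim_i c_i$. For ease of notation we take $i=1,\dots,k$; fewer atoms only lower the dimension. The same cost may occur in several atoms. The \emph{profile} of a position $j$ of a run $\rho$ is the vector $s\in\{<,=,>\}^k$ that records how each $\cost_i(\rho_{\le j})$ compares with $c_i$. It determines whether $\gamma$ holds, in which case we write $s\models\gamma$. Order the three symbols as listed, and profiles componentwise. As costs are nonnegative, profiles never decrease along a run.

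A \emph{query} consists of sets of states $\Mid_s$ and $\End_s$, one pair for each profile $s$. A state \emph{satisfies} it if it starts a run $\rho$ of some length $l\ge1$, with profiles $s^0,\dots,s^l$, such that $\rho[j]\in\Mid_{s^j}$ for $0<j<l$ and $\rho[l]\in\End_{s^l}$.

\begin{lemma}\label{lem:translate}
Consider a query whose sets are $g$-uniform, a location $\bar q$, and a $g$-region $I$ within its invariant. There is a round graph $G$ with the following properties.
\begin{itemize}
\item If $I=(\frac ig,\frac{i+1}g)$ and $0<\xi<1$, then $(\bar q,\frac{i+\xi}g)$ satisfies the query iff $\xi\in X(G)$.
\item If $I$ is a point or is unbounded, then a state of $\{\bar q\}\times I$ satisfies the query iff $0\in X(G)$.
\item The number of vertices and the absolute values of the weights are at most $g\,2^{O(n)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiply clock values, clock constants, discrete costs and the $c_i$ by $g$. Rates do not change, and regions now have integer endpoints. Put $M'=Mg$. Clock values above $M'$ are interchangeable: they allow the same delays and transitions at the same costs, and the query does not separate them. We may thus keep the clock in $[0,M'+1]$ by letting it wrap around from $M'+1$ to $M'$.

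The \emph{cells} are the points $0,\dots,M'+1$ and the open intervals between them. The last two cells both stand for the unbounded region. The \emph{successor} of a cell is the next cell, except that the successor of $M'+1$ is $(M',M'+1)$.

\emph{Simulating runs.} The main vertices are the tuples $(q,C,s,s')$, where the cell $C$ satisfies the invariant of $q$, and $s\le s'$ are the profiles \emph{claimed} for the latest position and for the next one. Such a vertex is an instant if $C$ is a point, and a waiting vertex otherwise. There is also an instant $\mathit{check}_s$ for each profile $s$. The edges leaving $(q,C,s,s')$ are the following.
\begin{itemize}
\item A \emph{time edge} of weight $0$ leads to $(q,C^+,s,s')$, where $C^+$ is the successor of $C$, if that vertex exists.
\item Let a transition be enabled on $\{q\}\times C$ and lead into $\{q'\}\times C'$, where $C'$ is $\{0\}$ or $C$. If $\{q'\}\times C'\subseteq\Mid_{s'}$, there is a \emph{transition edge} to $(q',C',s',s'')$ for each $s''\ge s'$. If $\{q'\}\times C'\subseteq\End_{s'}$, there is a transition edge to $\mathit{check}_{s'}$.
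\end{itemize}
A transition edge from a waiting vertex to an instant is routed through an extra waiting vertex of rate $0$, one for each such instant. This vertex absorbs the rest of the round.

Let $s^0$ be the true profile of position $0$. If $I$ is a point, the source has edges to the vertices $(\bar q,I,s^0,s')$. If $I$ is unbounded we use the cell $M'+1$ in the same way. If $I=(i,i+1)$, the source leads to a waiting vertex of rate $\mathbf u$, and from there to the vertices $(\bar q,I,s^0,s')$. A delay $\xi$ in that vertex stands for the initial clock value $i+\xi$. Nothing else affects the last coordinate.

A round describes the passage of the clock through an open cell. Its first and last delays are positive exactly when its transitions are fired inside that cell. So the walks from the source to $\mathit{check}_s$, with admissible delays, describe exactly the nonempty runs from the given state, annotated with nondecreasing claims from $s^0$ to $s$, that meet the query according to the claims.

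\emph{Verifying the claims.} Each atom $i$ has four coordinates $z_{i1},\dots,z_{i4}$. A move made under the claims $(s,s')$ adds its $\cost_i$ to
\[
z_{i1}\text{ if $s'_i$ is $<$},\quad z_{i2}\text{ if $s_i$ is $<$},\quad
z_{i3}\text{ if $s'_i$ is not $>$},\quad z_{i4}\text{ if $s_i$ is not $>$}.
\]
This defines the rates of the main vertices and the weights of the transition edges. At the end of the run, the four coordinates hold the value of $\cost_i$ at the following positions, when they exist: the last claimed $<$, the first not claimed $<$, the last not claimed $>$, and the first claimed $>$. Costs do not decrease, so if $s$ is the final claim, all claims are correct iff for each $i$
\begin{equation}\label{eq:claims}
\begin{aligned}
&z_{i1}<c_i\ \text{ if }c_i>0, &\qquad& z_{i2}\ge c_i\ \text{ if $s_i$ is not $<$},\\
&z_{i3}\le c_i, && z_{i4}>c_i\ \text{ if $s_i$ is $>$}.
\end{aligned}
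\end{equation}

We join $\mathit{check}_s$ to the target by a chain of gadgets, one per coordinate. Each gadget can subtract from its coordinate exactly the real numbers that~\eqref{eq:claims} allows for it. To build it, note that a round made of a vertex of rate $\pm1$ in that coordinate, followed by a vertex of rate $0$, adds any number in $\pm(0,1)$. A loop on this round adds any number in $\pm[0,\infty)$, or in $\pm(0,\infty)$ if it must be taken at least once. Two loops of opposite signs add any real, and an edge adds $-c_i$. The first $4k$ coordinates can thus be brought to $0$ iff the claims are correct. The size bounds are immediate.
\end{proof}

\subsubsection{From modalities to reachability}
Assume that $\sem\varphi$ and $\sem\psi$ are $g$-uniform. Since the automaton is non-blocking, $\E\,\varphi\U_\gamma\psi$ is equivalent to the query
\[
\Mid_s=\sem\varphi,\qquad \End_s=\sem\psi\ \text{ if }s\models\gamma,\qquad \End_s=\emptyset\ \text{ otherwise}.
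\]

For $\A\,\varphi\U_\gamma\psi$, let $\Safe_s$ be $\sem{\neg\psi}$ if $s\models\gamma$, and the set of all states otherwise. An \emph{$s$-cycle} is a nonempty run that returns to its first state, has all its states in $\Safe_s$, and has $\cost_i=0$ whenever $s_i$ is $=$. Its \emph{price} is the sum of its costs $\cost_i$ over the $i$ such that $s_i$ is $<$. Let $\Loop_s$ be the set of states $(q,x)$ satisfying one of these conditions:
\begin{itemize}
\item[(L1)] some $s$-cycle from $(q,x)$ has no reset, duration $0$ and price $0$;
\item[(L2)] $x=0$, and there are $s$-cycles from $(q,0)$ of arbitrarily small price.
\end{itemize}
Condition (L1) depends only on $q$ and the $g$-region of $x$, so $\Loop_s$ is $g$-uniform.

\begin{lemma}\label{lem:AU}
A state violates $\A\,\varphi\U_\gamma\psi$ iff it satisfies the query
\[
\Mid_s=\Safe_s,\qquad\End_s=(\Safe_s\cap\sem{\neg\varphi})\cup\Loop_s.
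\]
\end{lemma}

\begin{proof}
Call a position $j>0$ of profile $s$ \emph{safe} if $\rho[j]\in\Safe_s$. An infinite run violates $\varphi\U_\gamma\psi$ in exactly two situations: for some $j>0$ the positions $1,\dots,j$ are safe and $\rho[j]\not\models\varphi$; or all positive positions are safe. The first situation corresponds to the first part of $\End_s$. We show that the second corresponds to $\Loop_s$.

Suppose that a finite run with safe positions ends in $\Loop_s$ with profile $s$. Choose $\delta>0$ smaller than the remaining gap $c_i-\cost_i$ for all $i$ such that $s_i$ is $<$. Append $s$-cycles of price at most $\delta/2,\delta/4,\dots$ The profile remains $s$, so all positions are safe.

Conversely, take an infinite run whose positive positions are all safe. Its profile is eventually some constant $s$. From then on $\cost_i$ is constant if $s_i$ is $=$, and converges if $s_i$ is $<$. Discrete costs are integers, so for these $i$ they are eventually $0$. If there are infinitely many resets, some state $(q,0)$ recurs. The portions between late visits to it are $s$-cycles whose prices tend to $0$, which gives (L2). Otherwise the clock eventually stays in one $g$-region, and some location recurs. The transitions between two late visits to that location can be fired without any delay, which gives (L1).
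\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gran}]
We argue by induction on $\Phi$. Propositions and Boolean connectives are immediate. If $\Phi$ is a modality of height $h$, its operands are $g$-uniform for $g=D^{h-1}$. Then $\Phi$ or its negation is equivalent to a query with $g$-uniform sets. By Lemmas~\ref{lem:intervals} and~\ref{lem:translate}, the states satisfying this query form a $gD$-uniform set.
\end{proof}

\subsection{Algorithm and Complexity}\label{sec:algo}

\subsubsection{Small witnesses}
We use the Steinitz lemma~\cite{GS80}: vectors of $\R^d$ of norm at most $\Lambda$ that sum to $0$ can be ordered so that every partial sum has norm at most $d\Lambda$. All our norms are maximum norms. The following consequence is standard in integer programming (see~\cite{EW20}).
\begin{itemize}
\item[($*$)] Suppose that a finite family of vectors of $\Z^d$, and also its sum, have norm at most $\Lambda$. If no nonempty subfamily sums to $0$, the family has at most $(2d\Lambda+1)^d$ members.
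\end{itemize}
Indeed, add the opposite of the sum and order the vectors cyclically as in the Steinitz lemma. Two equal partial sums would split the cycle into two zero-sum arcs, one of which avoids the added vector.

\begin{lemma}\label{lem:small}
Let $G$ be a round graph with $N$ vertices, whose weights and rates have norm at most $W\ge1$. Let $\xi\in X(G)\cap[0,1]\cap\frac1\kappa\Z$. Then $\xi\mathbf u$ is the value of a schedule of length at most $B=(2NW)^{O(d^2)}$ whose delays lie in $\frac1{m\kappa D}\Z$ for some $1\le m\le B$.
\end{lemma}

\begin{proof}
Start from any schedule of value $\xi\mathbf u$.

\emph{Few types of rounds.} In each round, keep the first and last delays and apply Carath\'eodory's theorem to the others. This leaves at most $d+3$ positive delays per round and preserves the value. (Carath\'eodory's theorem plays a related role in~\cite{FSSW22}.) Call the occurrences with positive delay \emph{distinguished}. The \emph{type} of a round is the sequence $\tau=(\tau_1,\dots,\tau_l)$ of its distinguished vertices; it begins with the first vertex of the round and ends with the last. Let $\mathcal T$ be the set of types that occur, so $|\mathcal T|\le(N+1)^{d+3}$.

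\emph{Making almost all rounds integral.} Consider the rounds of type $\tau$. Write the total delay at their $j$-th distinguished occurrences as $m_{\tau j}+f_{\tau j}$, with $m_{\tau j}\in\N$ and $0<f_{\tau j}\le1$. The number of these rounds is $\sum_jm_{\tau j}+F_\tau$, where $F_\tau=\sum_jf_{\tau j}$. Hence $F_\tau$ is an integer between $1$ and $d+3$. For each $j$, mark $m_{\tau j}$ of these rounds with $j$, and mark the remaining $F_\tau$ with a star. \emph{Charge} $r(\tau_j)$ to a round marked $j$, and $0$ to a starred round. The edge weights and the charges add up to
\[
\textstyle b=\xi\mathbf u-\sum_{\tau,j}f_{\tau j}\,r(\tau_j).
\]

Conversely, take any walk from source to target whose rounds are given distinguished occurrences, forming types in $\mathcal T$, and marks. Suppose that it has exactly $F_\tau$ starred rounds of each type $\tau$, and that its weights and charges add up to $b$. Then it carries a schedule of value $\xi\mathbf u$. Namely, if it has $n'_\tau$ rounds of type $\tau$, of which $m'_{\tau j}$ are marked $j$, put the delay $(m'_{\tau j}+f_{\tau j})/n'_\tau$ at the $j$-th distinguished occurrence of each of them, and $0$ elsewhere. It therefore suffices to shorten the decorated walk while keeping $b$ and the number of stars of each type.

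\emph{Removing cycles.} Decorated walks are the walks of a graph $H$. Its vertices are the instants of $G$ and the triples $(v,\tau,j)$, where $v$ is a waiting vertex and $j$ counts the distinguished occurrences met so far in the round. Its edges follow those of $G$ and have their weights. A round of type $\tau=(\tau_1,\dots,\tau_l)$ is entered at $(\tau_1,\tau,1)$, by an edge that selects the mark and also bears the charge. From $(v,\tau,j)$ with $j<l$ one goes to some $(v',\tau,j)$ or to $(\tau_{j+1},\tau,j+1)$. From $(\tau_l,\tau,l)$ one goes to an instant.

Put $N'=(d+4)(N+1)^{d+4}$. Then $H$ has at most $N'$ vertices and weights of norm at most $2W$. Our walk uses starred edges at most $N'$ times, and $\|b\|\le1+N'W$.

Cut the walk at the first visit to each vertex and around each starred edge. Remove simple cycles from each unstarred portion until it is a simple path. The remaining walk $\sigma$ has length at most $4N'^2$, visits the same vertices, and retains all starred edges. The weight of each removed cycle, and the sum of these weights, have norm at most $\Lambda=10N'^2W$. Discard zero-sum families of removed cycles as long as possible. By~($*$), at most $(2d\Lambda+1)^d$ cycles are left. Each of them meets $\sigma$ and can be inserted back. The resulting walk has weight $b$, the same starred edges, and length $(2NW)^{O(d^2)}$.

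\emph{Denominators.} For this short walk, take the polytope of Lemma~\ref{lem:extreme} with all coordinates in $J$ and $z=\xi\mathbf u$. It contains a schedule. So for each delay that is required to be positive, some extreme point makes it positive. The average of these at most $B$ extreme points is a schedule of the required form. (If the walk has no round, there is nothing to do.)
\end{proof}

\subsubsection{The algorithm}
We evaluate a subformula $\Phi$ at a state recursively. Only modalities need attention. Let $\Phi$ have height $h$ and put $g=D^{h-1}$. By Proposition~\ref{prop:gran} we may move a clock value lying in a bounded open $D^h$-region to the midpoint of that region. We must then decide whether $\xi\in X(G)$, where $G$ is given by Lemma~\ref{lem:translate} and $\xi$ is a multiple of $1/(2D)$.

The graph $G$ is never stored. We guess the integer $m$ of Lemma~\ref{lem:small} and then a schedule, one step at a time. We keep only the current vertex, a step counter, the time used in the current round, and the value so far. By~\eqref{eq:D} and Lemmas~\ref{lem:translate} and~\ref{lem:small}, these data fit in $S=n^{O(k^2)}$ bits, and $D$ can be computed in this space. To test whether an edge exists, we evaluate the operands of $\Phi$ recursively at one point of a $g$-region, and we may have to test membership in $\Loop_s$.

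Condition (L1) is a search for a cycle among the locations. For (L2), take the part of $G$ that simulates runs, without profiles and with vertices $(q,C)$. Call an atom $i$ \emph{active} if $s_i$ is not $>$. Keep the transitions that lead into $\Safe_s$ and have discrete cost $0$ for all active atoms. We claim that $(q,0)$ satisfies (L2) iff this graph has a nonempty closed walk from $(q,\{0\})$ in which every round
\begin{enumerate}
\item[(i)] starts and ends in vertices of rate $0$ for all $i$ such that $s_i$ is $=$, and
\item[(ii)] contains a vertex of rate $0$ for all active atoms.
\end{enumerate}
An $s$-cycle whose rescaled price is less than $1$ gives such a walk. Indeed, its discrete costs vanish on active atoms; every vertex with positive delay has the property in (i); and a round in which none of these vertices is as in (ii) would have price at least $1$. Conversely, given the walk, spend $\varepsilon$ at both ends of each round and the remaining time in the vertex of (ii). The price tends to $0$ with $\varepsilon$. Such a walk can be guessed in space $O(S)$.

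Each level of the recursion is thus a nondeterministic search in space $O(S)$ that calls lower levels on arguments of size $O(S)$. By Savitch's theorem each level can be run deterministically in space $O(S^2)$. There are at most $n$ levels, so the total space is $n^{O(k^2)}$. This is polynomial for fixed $k$, and at most exponential since $k\le n$. The upper bounds of Theorem~\ref{thm:main} are proved.

\begin{remark}\label{rem:neg}
The sign of the costs was used only to follow intermediate profiles and in the treatment of $\A\U$. For $\E\U$ only the final profile matters, and it can be checked with one coordinate per atom. Hence both upper bounds remain true for costs in $\Z$, provided the modalities $\A\U$ have the constraint $\mathsf{true}$.

This proviso cannot simply be dropped, even without clocks (compare~\cite{LMP12}). Copy the control graph of a two-counter machine, with discrete costs $z_1,z_2$ in the role of the counters and a free choice at each test. On the zero branch for counter $i$, increment a cost $f_i$ and then decrement it. In the halting location, decrement $z_1$ forever. Then the machine halts iff $\A\F_\gamma\mathsf{true}$ holds for $\gamma=\bigvee_{i=1,2}\bigl(z_i<0\vee(f_i>0\wedge z_i>0)\bigr)$.
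\end{remark}

\subsection{The EXPSPACE Lower Bound}\label{sec:lower}
The reduction makes a finite automaton read a word of doubly exponential length that is written along the interval $[0,1]$. The combination of serializability (recalled below) with Chinese remaindering is due to G\"oller and Lohrey~\cite{GL13}, and was used for EXPSPACE in~\cite{GHOW10}. Addressing exponentially many residues by primes between consecutive cubes is an idea of Gr\"adel~\cite{Gra89}; see also~\cite{Haa14}.

In this section all costs are stopwatches, rates that are not mentioned are $0$, and there are no discrete costs. The cost $\mathsf{time}$ has rate $1$ everywhere.

\subsubsection{Defining sets of clock values}
A \emph{test} for a set $S\subseteq[0,1]$ is a one-clock PTA with an entry location $q$ and a formula $\theta_S$ such that, for $y\in[0,1]$, we have $(q,y)\models\theta_S$ iff $y\in S$. Negating $\theta_S$ gives a test for $[0,1]\setminus S$.

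A location of another automaton can \emph{ask for} $S$, as follows. We add one copy of the test, with fresh propositions and costs, and label its entry $\mathsf{in}_S$. Each asking location gets the label $\mathsf{ask}_S$ and an unguarded transition to the entry. No transition leads back from the copy. Let $\mathit{Asks}$ be the conjunction, over the sets asked for, of
\[
\mathsf{ask}_S\Rightarrow\E\,\mathsf{false}\U_{\mathsf{time}=0}(\mathsf{in}_S\wedge\theta_S).
\]
In a witness for $\E\,\mathit{Asks}\U_\gamma\mathsf{goal}$, the clock value must then belong to $S$ at every intermediate position whose location asks for $S$.

A \emph{system} has variables $y_0,\dots,y_l$ ranging over $[0,1]$. It consists of linear equations with integer coefficients written in unary, of conditions $y_j\in\{0,1\}$, and of conditions $y_j\in S$ for sets $S$ with given tests. It \emph{defines} the set of values of $y_0$ that extend to a solution.

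\begin{lemma}\label{lem:system}
From the given tests one can build in polynomial time
\begin{enumerate}
\item a test for the set defined by a system;
\item for $m\in\N$ in binary, a test for $\{y\in[0,1]:m+y\text{ is a finite sum of elements of }S\}$.
\end{enumerate}
The height of the formula grows by at most $2$.
\end{lemma}

\begin{proof}
(1) By introducing copies of variables, we may assume that all coefficients are in $\{-1,0,1\}$, that $y_0$ occurs only in the equation $y_1-y_0=0$, and that all right-hand sides are nonnegative. Take the chain with entry $v_0$
\[
v_0\xrightarrow{x=1,\ x:=0}u_1\xrightarrow{x\le1}v_1\xrightarrow{x=1,\ x:=0}u_2\ \cdots\ u_l\xrightarrow{x\le1}v_l\xrightarrow{x=1}\mathsf{goal}.
\]
Let $y_j$ be the clock value on entering $v_j$. A run spends $y_j$ time units in $u_j$ and $1-y_j$ in $v_j$. For a condition $y_j\in S$, let $v_j$ ask for $S$. For a condition $y_j\in\{0,1\}$, replace the transition into $v_j$ by two transitions guarded by $x=0$ and $x=1$.

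To each equation $\sum_ja_jy_j=b$ attach a stopwatch that runs in $u_j$ when $a_j=1$, and in $v_j$ when $a_j=-1$. The equation holds iff the final value of this stopwatch is $b+\#\{j:a_j=-1\}$. The formula is $\E\,\mathit{Asks}\U_\gamma\mathsf{goal}$, where $\gamma$ is the conjunction of these equalities.

(2) Take the entry $v_0$ and the transitions
\[
v_0\xrightarrow{x=1,\ x:=0}u,\qquad u\xrightarrow{x\le1}v\xrightarrow{x=1,\ x:=0}u,\qquad u\xrightarrow{x=0}\mathsf{goal},
\]
where $v$ asks for $S$. A stopwatch that runs in $v_0$ and $u$ accumulates $1-y$ plus an arbitrary finite sum of elements of $S$. Require it to equal $m+1$.
\end{proof}

Systems can express more than their definition suggests. An inequality is an equation with a slack variable. For a bit $b$ and $y,z\in[0,1]$, the relation $z=by$ amounts to $z\le b$, $z\le y$ and $z\ge y+b-1$; the three slacks lie in $[0,1]$. So systems can evaluate Boolean circuits. They can therefore use \emph{integer variables}, given by $\nu$ bits each, and impose any polynomial-time predicate on them.

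Moreover, let the integer variable $m$ have bits $b_0,\dots,b_{\nu-1}$. The equations $z_0=0$ and $2z_{j+1}=z_j+b_jy$ give $z_\nu=my/2^\nu$. After division by $2^\nu$, we can thus write any equation $\sum_j\pm m_jy_j=0$, where each $m_j$ is an integer variable or $1$, and each $y_j$ is a real variable or $1$. All this takes polynomial size.

\subsubsection{Defining sets decided in exponential time}
By Ingham's theorem~\cite{Ing37} there is a constant $i_0$ such that for all $i\ge i_0$ some prime lies between $i^3$ and $(i+1)^3$. Let $p_i$ be the least one. For a finite set $I$ of such indices, put
\[
L_I=\prod_{i\in I}p_i,\qquad Y_I=\{y\in[0,1]:L_I\,y\in\Z\}.
\]
By the Chinese remainder theorem, each $y\in Y_I$ is congruent modulo $1$ to $\sum_{i\in I}a_i(y)/p_i$ for unique integers $0\le a_i(y)<p_i$, its \emph{digits}. Every choice of digits occurs.

\begin{lemma}\label{lem:exp}
Fix a deterministic polynomial-time Turing machine. Let $w$ be a word, let $\beta\ge|w|$ be larger than a suitable constant, and let $I=[2^\beta,2^{\beta+1})\cap\N$. One can build, in time polynomial in $\beta$, a test of bounded height for
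\[
S=\{y\in Y_I:\text{the machine accepts }(w,\beta,(a_i(y))_{i\in I})\}.
\]
\end{lemma}

\begin{proof}
Write the digits in binary, in blocks of equal length. The input has length $2^{O(\beta)}$, so the computation table of the machine (taken to have one tape) has $2^{O(\beta)}$ cells. Choose $\alpha=O(\beta)$ so that these cells can be numbered row by row with indices from $J=[2^{\beta+1},2^\alpha)\cap\N$. We store the content of cell $i$ as a digit modulo $p_i$.

As in the Cook--Levin theorem, a family $(a_i)_{i\in I\cup J}$ describes an accepting computation on the input given by $(a_i)_{i\in I}$ iff it passes a collection of local checks. A check compares a cell with its three predecessors, or compares a cell of the first row with the input symbol it should hold, or inspects the cell where acceptance is signalled. So there is a predicate $\mathit{Err}$ of four pairs (index, digit), computable in time polynomial in $\beta$, that holds iff these pairs make some check fail.

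Let integer variables have $\nu=3\alpha+1$ bits. We define a bounded number of sets, each from earlier ones by Lemma~\ref{lem:system}. This keeps the size polynomial and the height bounded.

\emph{Primes.} A system that guesses a factorisation defines
\[
\mathit{Comp}=\{m/2^\nu:m<2^\nu\text{ is not prime}\}.
\]
A second one defines the set $\mathit{Late}$ of all $p/2^\nu$ for which there are $i$ and $p'$ with $i^3<p'<p<(i+1)^3$ and $p'/2^\nu\notin\mathit{Comp}$. For $i\in I\cup J$, we have $p=p_i$ iff $i^3<p<(i+1)^3$ and $p/2^\nu$ is in neither set. Systems can now use the relation $p=p_i$.

\emph{Grids.} Let $I'$ be $I$, $J$ or $I\cup J$. The conditions $i\in I'$, $p=p_i$ and $p\,y_0=a$ define the set of fractions $a/p_i$ with $i\in I'$ and $0\le a\le p_i$. This set contains $1$, and $|I'|\le2^\alpha$. Hence $y\in[0,1]$ belongs to $Y_{I'}$ iff $2^\alpha+y$ is a sum of such fractions. Lemma~\ref{lem:system}(2) gives a test for $Y_{I'}$.

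\emph{Digits.} Modulo $1$, multiplication by $p=p_i$ on $Y_{I\cup J}$ annihilates the $i$-th digit and permutes the values of each other digit. So for $z\in Y_{I\cup J}$ and $0\le a<p$, we have $a_i(z)=a$ iff there are $v\in[0,1]$, $y\in Y_{I\cup J}$ and integers $0\le m,m'<2^\nu$ with
\[
p\,v=a\qquad\text{and}\qquad z+m=v+p\,y+m'.
\]
A system can therefore guess four indices, read the corresponding digits and apply $\mathit{Err}$. This defines the set $\mathit{Bad}$ of those $z\in Y_{I\cup J}$ whose digits fail some check.

\emph{The set $S$.} Consider the system
\[
y_0\in Y_I,\qquad y\in Y_J,\qquad b\in\{0,1\},\qquad y_0+y=z+b,\qquad z\notin\mathit{Bad}.
\]
Here $z$ has the digits of $y_0$ on $I$ and those of $y$ on $J$, and the latter are arbitrary. So this system defines $S$.
\end{proof}

\subsubsection{Global reduction}
We use the following theorem of Hertrampf et al.~\cite{HLS93}, which builds on~\cite{Bar89} (see also~\cite{GL13}). For every language in PSPACE there are a finite automaton $\mathcal N$ over $\{0,1\}$, a polynomial $\pi$ and a polynomial-time function $f$ such that $w$ is in the language iff $\mathcal N$ accepts $f(w,0)f(w,1)\cdots f(w,2^{\pi(|w|)}-1)$, where the second argument is written in binary.

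Fix a language in EXPSPACE and apply this theorem to its exponentially padded version. An input $w$ then determines a word $b_0\cdots b_{K-1}$ that $\mathcal N$ accepts iff $w$ is in the language. For a large enough $\beta$, polynomial in $|w|$, we have $K^2+K+1<2^{2^\beta}$, and both $K$ and any given letter $b_j$ are computable in time $2^{O(\beta)}$.

Let $I$ be as in Lemma~\ref{lem:exp} and put $L=L_I$, so that $L\ge2^{2^\beta}$. Define the following subsets of $Y_I\cap(0,1)$, for $b\in\{0,1\}$:
\[
\mathit{In}_b=\Bigl\{\tfrac{(j+1)K}L:0\le j<K,\ b_j=b\Bigr\},\quad
\mathit{Out}=\Bigl\{\tfrac{(j+1)K+1}L:0\le j<K\Bigr\},\quad
\mathit{Tot}=\Bigl\{\tfrac KL\Bigr\}.
\]
From $\beta$ and the digits of $y$, a machine can compute the primes $p_i$, the number $L$, and $Ly\bmod L$, in time $2^{O(\beta)}$. This is polynomial in the length of its input. So Lemma~\ref{lem:exp} gives tests for all four sets.

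The final automaton has a location for each state $s$ of $\mathcal N$, which asks for $\mathit{Out}$. It starts in the initial state of $\mathcal N$. For each transition $e=(s,b,s')$ of $\mathcal N$ it has a location $e$, which asks for $\mathit{In}_b$, and the transitions
\[
s\xrightarrow{x\le1}e\xrightarrow{x\le1}s'.
\]
Each accepting state $s$ continues with $s\xrightarrow{x:=0}u\xrightarrow{x\le1}v\xrightarrow{x=1}\mathsf{goal}$, where $v$ asks for $\mathit{Tot}$. A stopwatch $\cost$ runs in the locations $e$ and in $v$. The formula is
\[
\E\,\mathit{Asks}\U_{\cost=1}\mathsf{goal}.
\]
Recall that it imposes nothing at position $0$.

A witness spends $1-K/L$ time units in $v$, hence exactly $K/L$ in the locations $e$. Each stay in such a location begins at some $(j+1)K/L$ and ends at some $((j'+1)K+1)/L$ with $j'\ge j$. If $j'>j$, it lasts longer than $K/L$, which is impossible. So every stay lasts $1/L$, and there are exactly $K$ stays. Their indices $j$ increase strictly, so they are $0,\dots,K-1$. The witness thus follows an accepting run of $\mathcal N$ on $b_0\cdots b_{K-1}$. Conversely, an accepting run of $\mathcal N$ yields a witness with these dates.

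The construction takes polynomial time and has the form announced in Theorem~\ref{thm:main}, whose proof is now complete.\qed

\section{Undecidability with Two Clocks}\label{sec:two}

The restriction to one clock cannot be relaxed, even for plain WCTL.

\begin{theorem}\label{thm:two}
There is a fixed WCTL formula whose model-checking problem is undecidable on two-clock PTA with a single stopwatch cost and no discrete costs. The formula can be chosen to use only upper bounds on the cost.
\end{theorem}

We reduce from the halting problem for two-counter machines~\cite{Min67}. An instruction either increments a counter and jumps; or jumps to one instruction if a counter is zero, and otherwise decrements it and jumps to another; or halts.

Storing counters as exponents in a clock value follows~\cite{BBM06,BLM08}. The way we verify a multiplication with two clocks, and the use of repeated multiplications to test for zero, are adapted from the games of~\cite{GOV26}, which use rates larger than $1$. To manage with a stopwatch, we choose an encoding in which increments too are multiplications by integers, and we guess the number of increments in advance.

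The clocks are $x$ and $y$, and we omit the name of the cost from constraints. Some locations, all of rate $1$, are called \emph{control locations}. They are entered with $y=0$, and the data is the value of $x$.

\subsection{Module for Multiplication}
For an integer $m\ge2$, the module $\mathit{Mult}_m$ from a control location $q$ to a control location $q'$ is
\[
q\longrightarrow A\xrightarrow{x\le1}B\xrightarrow{y:=0}q',
\]
where $A$ has rate $0$, and $B$ has rate $1$ and the label $\mathsf{mul}$. It has a side branch
\[
B\xrightarrow[x:=0]{x=1}C_1\xrightarrow[y:=0]{y=1}C'_1\xrightarrow[x:=0]{x=1}C_2\ \cdots\ C'_{m-1}\xrightarrow[x:=0]{x=1}C_m\xrightarrow{y=1}\mathsf{goal}.
\]
The $C_j$ have rate $1$, the $C'_j$ have rate $0$, and all of them are labelled $\mathsf{probe}$. Put
\[
\mu\ =\ \mathsf{mul}\Rightarrow\bigl(\E\,\mathsf{probe}\U_{\le1}\mathsf{goal}\ \wedge\ \neg\E\,\mathsf{probe}\U_{<1}\mathsf{goal}\bigr).
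\]

\begin{lemma}\label{lem:mult}
Let $a\in[0,1]$, and start in $q$ with $(x,y)=(a,0)$. A run of cost $0$ through the module, whose state in $B$ satisfies $\mu$, exists iff $ma\le1$. It reaches $q'$ with $(x,y)=(ma,0)$.
\end{lemma}

\begin{proof}
Cost $0$ means that time passes only in $A$. So $B$ is entered with $(x,y)=(b,b-a)$ for an arbitrary $b\in[a,1]$, and $q'$ is entered with $(b,0)$. From this state of $B$, exactly one run reaches $\mathsf{goal}$ through locations labelled $\mathsf{probe}$. It waits $1-b$ in $B$. It enters each $C_j$ with $(0,1-a)$ and waits $a$ there, and it enters each $C'_j$ with $(a,0)$ and waits $1-a$. Its cost is $1-b+ma$. Hence $\mu$ holds iff $b=ma$.
\end{proof}

\subsection{Module for Checking the Counters}
For $(n_1,n_2,n_3)\in\Z^3$, say that the number $2^{-n_1}3^{-n_2}30^{-n_3}$ has \emph{code} $(n_1,n_2,n_3)$. A number has at most one code. The code is \emph{valid} if its entries are nonnegative, and the number is then at most $1$. The entries $n_1,n_2$ will be the counters, and $n_3$ the number of increments still allowed. Multiplication acts on codes as follows.
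\[
\begin{array}{c|ccccc}
\text{factor}&2&3&15&10&30\\ \hline
\text{change}&(-1,0,0)&(0,-1,0)&(1,0,-1)&(0,1,-1)&(0,0,-1)
\end{array}
\]

For $\Gamma\subseteq\{2,3,30\}$, the \emph{checker} for $\Gamma$ has a control location $K_\Gamma$, a module $\mathit{Mult}_m$ from $K_\Gamma$ to itself for each $m\in\Gamma$, and a transition guarded by $x=1$ from $K_\Gamma$ to a location labelled $\mathsf{one}$. We give the label $\mathsf{chk}$ to $K_\Gamma$ and to the locations $A$ and $B$ of these modules. A control location outside the checkers \emph{checks} $\Gamma$ if it has the label $\mathsf{ask}$ and an unguarded transition to $K_\Gamma$. Each location checks at most one set. Put
\[
\chi\ =\ \mathsf{ask}\Rightarrow\E\,(\mathsf{chk}\wedge\mu)\U_{\le0}\mathsf{one}.
\]

By Lemma~\ref{lem:mult}, a location that checks $\Gamma$, entered with $(a,0)$, satisfies $\chi$ iff $1/a$ is a product of elements of $\Gamma$, possibly empty. Consequently:
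\begin{itemize}
\item checking $\{2,3,30\}$ says that $a$ has a valid code;
\item checking $\{3,30\}$ says that it has a valid code with $n_1=0$;
\item checking $\{2,30\}$ says that it has a valid code with $n_2=0$;
\item checking $\{30\}$ says that it has a valid code with $n_1=n_2=0$.
\end{itemize}

\subsection{Global Reduction}
Each instruction of the machine has a control location, which checks $\{2,3,30\}$. These locations are connected as follows.
\begin{itemize}
\item An increment of the first counter is a module $\mathit{Mult}_{15}$ to the next instruction. For the second counter we use $\mathit{Mult}_{10}$.
\item A test of the first counter offers two branches. The zero branch passes through a new control location that checks $\{3,30\}$. The other branch is a module $\mathit{Mult}_2$. For the second counter we use $\{2,30\}$ and $\mathit{Mult}_3$.
\item The halting instruction leads to a location labelled $\mathsf{halt}$.
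\end{itemize}
The initial location has rate $0$. It has a transition with guard $x\le1$ that resets $y$ and enters a control location checking $\{30\}$, which leads to the first instruction. The formula is
\[
\Phi\ =\ \E\,(\mu\wedge\chi)\U_{\le0}\mathsf{halt}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We show that $\Phi$ holds initially iff the machine halts from zero counters.

A witness for $\Phi$ never enters a checker or a side branch, since $\mathsf{halt}$ is not reachable from them. It has cost $0$, so no time passes in control locations. It starts the simulation with a code $(0,0,n_3)$. By Lemma~\ref{lem:mult}, each module then updates $n_1$ and $n_2$ as its instruction prescribes. A zero branch taken with a positive counter violates $\chi$ at once. A decrement of a zero counter produces an invalid code, which violates $\chi$ at the next instruction. So the witness follows the computation of the machine, and this computation halts.

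Conversely, suppose that the machine halts after $n_3$ increments. Wait $30^{-n_3}$ time units in the initial location and follow the computation. All codes are valid, so all values are at most $1$, and Lemma~\ref{lem:mult} allows each multiplication. All checks succeed, and we obtain a witness for $\Phi$.
\end{proof}

\section{Conclusion}

The PSPACE bound of~\cite{BLM08} for one-clock priced timed automata extends to any fixed number of cost constraints per modality. Without such a bound the problem remains decidable and is EXPSPACE-complete. A second clock makes even WCTL undecidable, with a single stopwatch. For nonnegative costs, this determines the complexity for every number of clocks and every bound on the number of constraints.

For costs of both signs, Remark~\ref{rem:neg} gives the same upper bounds when only existential modalities are constrained, and undecidability for the full logic. We leave open the one-clock problem with costs of both signs and a single constraint on each universal modality.

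\begin{thebibliography}{GHOW10}
\bibitem[ATP01]{ATP01} R.~Alur, S.~La Torre, G.~J. Pappas. Optimal paths in weighted timed automata. \emph{HSCC}, 2001.
\bibitem[Bar89]{Bar89} D.~A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 38, 1989.
\bibitem[BBM06]{BBM06} P.~Bouyer, T.~Brihaye, N.~Markey. Improved undecidability results on weighted timed automata. \emph{Inf. Process. Lett.} 98, 2006.
\bibitem[BBR04]{BBR04} T.~Brihaye, V.~Bruy\`ere, J.-F. Raskin. Model-checking for weighted timed automata. \emph{FORMATS/FTRTFT}, 2004.
\bibitem[BFH+01]{BFH01} G.~Behrmann et al. Minimum-cost reachability for priced timed automata. \emph{HSCC}, 2001.
\bibitem[BLM08]{BLM08} P.~Bouyer, K.~G. Larsen, N.~Markey. Model checking one-clock priced timed automata. \emph{Log. Methods Comput. Sci.} 4(2:9), 2008.
\bibitem[BLMR06]{BLMR06} P.~Bouyer, K.~G. Larsen, N.~Markey, J.~I. Rasmussen. Almost optimal strategies in one clock priced timed games. \emph{FSTTCS}, 2006.
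\bibitem[EW20]{EW20} F.~Eisenbrand, R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16, 2020.
\bibitem[FSSW22]{FSSW22} M.~Fr\"anzle, M.~Shirmohammadi, M.~Swaminathan, J.~Worrell. Costs and rewards in priced timed automata. \emph{Inf. Comput.} 282, 2022.
\bibitem[GHOW10]{GHOW10} S.~G\"oller, C.~Haase, J.~Ouaknine, J.~Worrell. Model checking succinct and parametric one-counter automata. \emph{ICALP}, 2010.
\bibitem[GL13]{GL13} S.~G\"oller, M.~Lohrey. Branching-time model checking of one-counter processes and timed automata. \emph{SIAM J. Comput.} 42, 2013.
\bibitem[GOV26]{GOV26} Q.~Guilmant, J.~Ouaknine, I.~Vialard. The value problem for weighted timed games with two clocks is undecidable. \emph{FoSSaCS}, 2026. Extended version with A.~Wuttke: arXiv:2507.10550.
\bibitem[Gr\"a89]{Gra89} E.~Gr\"adel. Dominoes and the complexity of subclasses of logical theories. \emph{Ann. Pure Appl. Logic} 43, 1989.
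\bibitem[GS80]{GS80} V.~S. Grinberg, S.~V. Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.} 14, 1980.
\bibitem[Haa14]{Haa14} C.~Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. \emph{CSL-LICS}, 2014.
\bibitem[HLS+93]{HLS93} U.~Hertrampf, C.~Lautemann, T.~Schwentick, H.~Vollmer, K.~W. Wagner. On the power of polynomial time bit-reductions. \emph{Structure in Complexity Theory}, 1993.
\bibitem[Ing37]{Ing37} A.~E. Ingham. On the difference between consecutive primes. \emph{Quart. J. Math.} 8, 1937.
\bibitem[LMP12]{LMP12} F.~Laroussinie, A.~Meyer, E.~Petonnet. Counting CTL. arXiv:1211.4651, 2012.
\bibitem[LMS04]{LMS04} F.~Laroussinie, N.~Markey, Ph.~Schnoebelen. Model checking timed automata with one or two clocks. \emph{CONCUR}, 2004.
\bibitem[LR08]{LR08} K.~G. Larsen, J.~I. Rasmussen. Optimal reachability for multi-priced timed automata. \emph{Theor. Comput. Sci.} 390, 2008.
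\bibitem[Min67]{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem[MPR22]{MPR22} B.~Monmege, J.~Parreaux, P.-A. Reynier. Decidability of one-clock weighted timed games with arbitrary weights. arXiv:2207.01608, 2022.
\bibitem[SSW24]{SSW24} A.~Scoones, M.~Shirmohammadi, J.~Worrell. Reachability for multi-priced timed automata with positive and negative rates. arXiv:2407.18131, 2024.
\end{thebibliography}

\end{document}
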